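\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{A Short Proof of the Integrality-Gap Bound for\\
Weighted Matchoids and Matroid Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\let\thefootnote\relax\footnotetext{\textbf{AI Disclosure.}
This note, including its proofs, was written by an AI system.}}

\begin{abstract}
Cong and Zhao proved that the natural LP for weighted $k$-matroid intersection
has integrality gap at most $k-1+1/k$, and extended the bound to
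$k$-matchoids.  We prove both statements by one short argument that needs no
uncrossing, no LP duality and no local ratio.  The induction runs over
matchoids, because this class is closed under splitting a matroid into a
restriction and a contraction.  In a critical instance, each matroid has at
most one tight constraint, and an optimal decomposition of the fractional
point uses only maximal feasible sets.  Averaging over those sets gives the
bound.  For $k\ge3$, the same argument shows that some $k$-matchoid attains
the bound exactly when a projective plane of order $k-1$ exists.
\end{abstract}

\section{Introduction}

In \emph{weighted $k$-matroid intersection} we are given $k$ matroids on one
finite weighted ground set, and we seek a common independent set of largest
weight.  The natural LP relaxation imposes the rank inequalities of all $k$
matroids on a nonnegative vector.  Its integrality gap is conjectured to be at
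most $k-1$ \cite{lsv,abgk}.  For $k\ge4$, the best upper bound we know of is
the following theorem of Cong and Zhao.

\begin{theorem}[\cite{cz}]\label{thm:main}
Let $k\ge2$.  The integrality gap of the natural LP for weighted $k$-matroid
intersection is at most $k-1+1/k$.
\end{theorem}

They also treat \emph{$p$-matchoids}, in which each matroid has its own ground
set and no element lies in more than $p$ of these sets.  Theorem~\ref{thm:main}
is the case of $p=k$ matroids with equal ground sets.

\begin{theorem}[\cite{cz}]\label{thm:matchoid}
Let $p\ge2$.  The integrality gap of the natural LP for a weighted
$p$-matchoid is at most $p-1+1/p$.
\end{theorem}

We give a simpler proof of these theorems by proving the more general one
directly.  A matroid $M$ in a $p$-matchoid can be replaced by the pair $M|S$
and $M/S$, and the result is again a $p$-matchoid.  If the rank inequality of
$S$ is tight at a fractional point, that point survives the replacement.  So a
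critical instance has no proper tight sets, and there is nothing to uncross.
The objective function plays no part in the induction.

The inequalities in the proof also recover the algorithmic result of
\cite{cz}, and they determine when the bound is attained.

\begin{corollary}[\cite{cz}]\label{cor:algorithm}
For a $p$-matchoid given by independence oracles, with rational weights, a
feasible set whose weight is at least the LP optimum divided by $p-1+1/p$ can
be found in deterministic polynomial time.
\end{corollary}

\begin{proposition}\label{prop:equality}
Let $p\ge3$.  There is a weighted $p$-matchoid whose LP optimum is positive
and exactly $p-1+1/p$ times its integral optimum if and only if there is a
projective plane of order $p-1$.  No intersection of $p$ matroids has this
property.
\end{proposition}

\paragraph*{Previous results.}
The LP is integral for two matroids \cite{edmonds}.  The conjectured bound
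$k-1$ holds for three matroids \cite{losz}, for unit weights \cite{lrs}, and
for partition matroids \cite{fks,chanlau,pp}.  When all local matroids have
rank one, Theorem~\ref{thm:matchoid} is the hypergraph-matching bound of
F\"uredi, Kahn, and Seymour \cite{fks}.  Its unweighted form, and the special
role of projective planes, go back to F\"uredi \cite{furedi}.  Lee,
Sviridenko, and Vondr\'ak \cite{lsv} conjectured the bound for matchoids.

The only earlier proofs of Theorem~\ref{thm:main} that we know are the two in
\cite{cz}.  One analyzes a primal--dual witness, and a shorter one uses
fractional local ratio.  Both depend on a lemma about the span of the tight
sets of a matroid.  Table~\ref{tab:proofs} compares them with ours.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}
  >{\raggedright\arraybackslash}p{0.16\textwidth}
  >{\raggedright\arraybackslash}p{0.26\textwidth}
  >{\raggedright\arraybackslash}p{0.26\textwidth}
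  >{\raggedright\arraybackslash}p{0.22\textwidth}@{}}
\toprule
\textbf{Step} & \textbf{\cite[Section 3]{cz}} & \textbf{\cite[Section 4]{cz}}
 & \textbf{This note}\\
\midrule
Bounding the support
 & Uncrossing, a maximal chain, and the dimension of its span
 & The same chain lemma
 & One split (Lemma~\ref{lem:sparse})\\
\addlinespace
Reaching maximal sets
 & Anti-blocker duality, deletion and contraction, complementary slackness
 & Recursion on weights, with a prescribed layer and a new LP optimum at
   each level
 & Mixing two decompositions (Lemma~\ref{lem:maximal})\\
\addlinespace
Matchoids
 & A second pass, after padding
 & A second pass, after padding
 & Covered directly\\
\bottomrule
\end{tabular}
\caption{Three proofs of the bound.  All three finish with a count over
closures and the Cauchy--Schwarz inequality.}
\label{tab:proofs}
\end{table}

Several ideas are borrowed.  The support bound $|E|\le p\,x(E)$ and the final
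computation are those of Cong and Zhao; what changes is the way to reach them.
Splitting along a tight set is the \emph{matroid refinement} of Linhares,
Olver, Swamy, and Zenklusen \cite{losz}, who use it inside a rounding algorithm
and note that it leaves only ground-set constraints tight.  Cutting a minimal
counterexample along a tight set is also the pattern of Schrijver's proof of
the matching polytope theorem \cite{schrijver}.  Lemma~\ref{lem:maximal} is a
primal substitute for the complementary slackness step of \cite{cz}.
Lemma~\ref{lem:count} is the closure count of \cite{cz}, written in the
charging form that Anegg, Angelidakis, and Zenklusen \cite{aaz} use for
hypergraph $b$-matching.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:gap} contains
the whole proof of Theorems~\ref{thm:main} and~\ref{thm:matchoid}.  The
remaining sections are not needed for it.  Section~\ref{sec:algorithm} derives
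Corollary~\ref{cor:algorithm}, and Section~\ref{sec:equality} proves
Proposition~\ref{prop:equality}.

\section{Preliminaries}\label{sec:prelim}

Fix $p\ge2$ and put $\alpha:=p-1+1/p$.  We write $x(S):=\sum_{e\in S}x_e$, and
$\one_S$ for the incidence vector of $S$.  An \emph{instance} is a list of
matroids $M_j$, with rank functions $r_j$, on nonempty subsets $E_j$ of a
finite set $E$, such that every element lies in at least one and at most $p$ of
the $E_j$.  A set $I\subseteq E$ is \emph{feasible} if $I\cap E_j$ is
independent in $M_j$ for every $j$, and $\F$ is the family of feasible sets.
The natural LP optimizes over
\[
 P:=\{x\in\R^E_{\ge0}: x(S)\le r_j(S)\text{ for all $j$ and all nonempty }
 S\subseteq E_j\}\subseteq[0,1]^E .
\]
For weights $w$, let $\LP(w):=\max_{x\in P}w\cdot x$ and
$\OPT(w):=\max_{I\in\F}w(I)$.

A \emph{decomposition} of $x$ is an expression $x=\sum_{I\in\F}z_I\one_I$ with
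$z\ge0$, and its \emph{cost} is $\sum_Iz_I$.  Every $x\in P$ has a
decomposition into singletons, since $x_e>0$ implies $\{e\}\in\F$.  Let
$\gamma(x)$ be the least cost of a decomposition of $x$, and put
\[
 \rho:=\max_{x\in P}\gamma(x).
\]
Decompositions can be averaged, so $\gamma$ is convex and the maximum is
attained at a vertex of $P$.  A cheapest decomposition of $x$ gives
$w\cdot x=\sum_Iz_Iw(I)\le\gamma(x)\OPT(w)$.  Hence $\LP(w)\le\rho\OPT(w)$ for
all $w$.

We use two operations on instances.
\begin{itemize}
\item A \emph{deletion} removes one element from $E$ and from every matroid
that contains it.  Matroids that become empty are discarded.
\item A \emph{split} takes a set $\varnothing\ne S\subsetneq E_j$ and replaces
$M_j$ by two matroids: the restriction $M_j|S$ on $S$, and the contraction
$M_j/S$ on $E_j\setminus S$.  The latter has rank function
$T\mapsto r_j(S\cup T)-r_j(S)$.
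\end{itemize}
Each operation yields an instance with the same $p$ and a smaller value of
$\sum_j|E_j|^2$.  Neither creates new feasible sets.  For a split, this is the
standard fact that an independent set of $M_j|S$ together with an independent
set of $M_j/S$ is independent in $M_j$ \cite{oxley}.

\section{The Integrality-Gap Bound}\label{sec:gap}

We show that $\rho\le\alpha$ for every instance.  Call an instance
\emph{critical} if every deletion and every split strictly decreases $\rho$.
Both operations decrease $\sum_j|E_j|^2$, so from any instance we can reach a
critical one without decreasing $\rho$.  The empty instance has $\rho=0$.  We
may therefore fix a nonempty critical instance and a vertex $x$ of $P$ with
$\gamma(x)=\rho$.  Put $X:=x(E)$.

The restriction of $x$ to $E\setminus\{e\}$ satisfies the LP of the instance
with $e$ deleted.  By criticality,
\begin{equation}\label{eq:critical}
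 \gamma(x-x_e\one_{\{e\}})<\rho\qquad\text{for every }e\in E.
\end{equation}
In particular, every $x_e$ is positive.

\subsection{Each Matroid Has at Most One Tight Constraint}

\begin{lemma}\label{lem:sparse}
$|E|\le pX$.
\end{lemma}

\begin{proof}
Suppose that $x(S)=r_j(S)$ for some $\varnothing\ne S\subsetneq E_j$.  For
every $T\subseteq E_j\setminus S$,
\begin{equation}\label{eq:split}
 x(T)=x(S\cup T)-x(S)\le r_j(S\cup T)-r_j(S).
\end{equation}
So $x$ satisfies the LP of the instance split along $S$.  By criticality it has
a decomposition of cost less than $\rho$ there, hence also in the original
instance.  This contradicts $\gamma(x)=\rho$.

Thus every constraint that is tight at $x$ has the form $x(E_j)=r_j(E_j)$, and
in that case $x(E_j)$ is a positive integer.  A vertex has at least $|E|$ tight
constraints, so
\begin{equation}\label{eq:sparse}
 |E|\le\bigl|\{j:x(E_j)=r_j(E_j)\}\bigr|\le\sum_jx(E_j)\le pX.
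\end{equation}
\end{proof}

\subsection{A Cheapest Decomposition Uses Only Maximal Sets}

Fix a decomposition $z$ of $x$ of cost $\rho$.

\begin{lemma}\label{lem:maximal}
Every $I$ with $z_I>0$ is an inclusionwise maximal feasible set.
\end{lemma}

\begin{proof}
Suppose that $I\cup\{e\}\in\F$ for some $e\notin I$.  Moving the coefficient
$z_I$ from $I$ to $I\cup\{e\}$ gives a decomposition of $x+z_I\one_{\{e\}}$ of
cost $\rho$.  By \eqref{eq:critical}, $x-x_e\one_{\{e\}}$ has a decomposition
of cost less than $\rho$.  The point $x$ lies strictly between these two
points, so a mixture of the two decompositions gives $\gamma(x)<\rho$, a
contradiction.
\end{proof}

\subsection{Averaging over Maximal Sets}

\begin{lemma}\label{lem:count}
Every maximal feasible set $I$ satisfies
$x(E\setminus I)\le p\sum_{e\in I}(1-x_e)$.
\end{lemma}

\begin{proof}
Let $C_j$ be the closure of $I\cap E_j$ in $M_j$.  By maximality, each element
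outside $I$ lies in some $C_j$.  Since $x(C_j)\le r_j(C_j)=|I\cap E_j|$,
\[
 x(E\setminus I)\le\sum_jx(C_j\setminus I)
 \le\sum_j\ \sum_{e\in I\cap E_j}(1-x_e)\le p\sum_{e\in I}(1-x_e).\qedhere
\]
\end{proof}

Take the $z$-weighted sum of these inequalities, as Lemma~\ref{lem:maximal}
allows.  The sets containing $e$ have total coefficient $x_e$, and the others
have total coefficient $\rho-x_e$.  Therefore
\[
 \sum_ex_e(\rho-x_e)\le p\sum_ex_e(1-x_e).
\]
Rearrange, then apply Cauchy--Schwarz and Lemma~\ref{lem:sparse}:
\begin{equation}\label{eq:final}
 \rho\le p-(p-1)\frac{\sum_ex_e^2}{X}
 \le p-(p-1)\frac{X}{|E|}\le p-\frac{p-1}{p}=\alpha .
\end{equation}
This proves Theorem~\ref{thm:matchoid}, and with it Theorem~\ref{thm:main}.
\qed

\section{The Local-Ratio Algorithm}\label{sec:algorithm}

The algorithm in this section is that of Cong and Zhao \cite{cz}.  We check
that its analysis also needs no chain lemma.

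First, \emph{every} vertex $x$ of \emph{any} instance has at most $pX$ nonzero
coordinates, where $X=x(E)$.  To see this, delete the elements with $x_e=0$,
and then split along proper nonempty tight sets until none is left.  By
\eqref{eq:split}, $x$ stays in the polytope.  A split can only shrink the
polytope, because any point $y$ of the new one satisfies
\[
 y(T)\le r_j(T\cap S)+r_j(T\cup S)-r_j(S)\le r_j(T)\qquad(T\subseteq E_j).
\]
So $x$ stays a vertex, and the count \eqref{eq:sparse} applies.

Put $d_e:=p-(p-1)x_e\ge1$.  Cauchy--Schwarz on the support gives
$\sum_ex_e^2\ge X/p$, and the proof of Lemma~\ref{lem:count} used only
$x\in P$.  Hence
\begin{equation}\label{eq:layer}
 d\cdot x\le\alpha X\le\alpha\,d(I)\qquad
 \text{for every maximal feasible set }I.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
Delete the elements with $w_e\le0$, which does not change $\LP(w)$.  If nothing
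remains, return $\varnothing$.  Otherwise compute an optimal vertex $x$ and its
vector $d$, and set $\lambda:=\min_ew_e/d_e$ and $w':=w-\lambda d$.  The vector
$w'$ is nonnegative and has a zero coordinate.  Recurse on $w'$, and extend the
answer to a maximal feasible set $I$.  By induction on the number of elements
of positive weight, $\alpha w'(I)\ge\LP(w')\ge w'\cdot x$.  Adding $\lambda$
times \eqref{eq:layer} gives $\alpha w(I)\ge w\cdot x=\LP(w)$.

There are at most $|E|$ rounds.  Separation over $P$ is submodular function
minimization, so an optimal vertex can be found in polynomial time \cite{gls}.
Vertices, and hence the vectors $d$, have encoding length polynomial in the
size of the instance, independently of the weights.  If $e_t$ attains the
minimum in round $t$, then its original weight equals
$\sum_{s\le t}\lambda_sd^{(s)}_{e_t}$.  This is a nonsingular triangular system
for the $\lambda_s$, so they and all residual weights have polynomial encoding
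length.
\end{proof}

\section{The Case of Equality}\label{sec:equality}

We use Brooks' theorem \cite{brooks} in the following form.  If $D\ge3$ and a
graph of maximum degree at most $D$ is not $D$-colorable, then one of its
components is a clique on $D+1$ vertices.

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
Sufficiency is the classical example \cite{furedi}.  Let $E$ be the $p^2-p+1$
points of a plane of order $p-1$, and put a rank-one uniform matroid on each
line.  Feasible sets have at most one point, while the constant vector $1/p$
lies in $P$ and has total $\alpha$.

Conversely, an instance that attains the bound has $\rho=\alpha$, and so does a
critical instance obtained from it.  In the latter, equality holds throughout
\eqref{eq:final} and \eqref{eq:sparse}.  Thus $x_e=1/p$ for every $e$, each
element lies in exactly $p$ ground sets, and each $M_j$ is a loopless rank-one
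matroid on $p$ elements.

Join two elements if they lie in a common $E_j$.  The feasible sets are the
stable sets of this graph, whose maximum degree is at most $D:=p(p-1)$.  A
$D$-coloring would give $\gamma(x)\le D/p<\alpha$.  So some component $K$ is a
clique on $p^2-p+1$ elements, and every $E_j$ that meets $K$ lies inside it.
Each element of $K$ has $p(p-1)$ neighbors, and it lies in $p$ ground sets with
$p-1$ other elements each.  Hence any two elements of $K$ share exactly one
ground set.  These sets form a $2$-$(p^2-p+1,p,1)$ design on $K$, that is, a
projective plane of order $p-1$.

Finally, suppose that the original instance was an intersection of $p$
matroids.  The ground sets descended from its first matroid then partition $K$
into sets of size $p$.  This is impossible, since $|K|\equiv1\pmod p$.
\end{proof}

Proposition~\ref{prop:equality} concerns single instances and gives no uniform
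improvement of the constant.  In particular, it does not settle the conjectured
bound $k-1$ for $k\ge4$ matroids.

\end{document}
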